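# Stochastic flows and random attractors for SPDEs with Lipschitz noise: a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is a long-standing question whether a parabolic Itô equation with Lipschitz coefficients generates a random dynamical system. We show that the answer depends on the eigenvalues $\lambda_k$ of the linear part. If $\lambda_k\gtrsim k(\log k)^\gamma$ for some $\gamma>2$, every such equation generates a compact, Hölder continuous flow. If $\lambda_k\lesssim k(\log k)^2$, there is an equation, driven by one Brownian motion, whose solution has no modification continuous in the initial datum. The positive result extends to monotone drifts, including the singular $p$-Laplace and fast diffusion operators on an interval. For dissipative, uniformly parabolic equations it yields random attractors of finite fractal dimension, with no differentiability of the coefficients.

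## 1. Introduction

Consider
$$dX=A(X)\,dt+B(X)\,dW \tag{1.1}$$
in a separable Hilbert space $(H,|\cdot|)$. Here $W$ is a two-sided cylindrical Wiener process on $\ell^2$, realized on its canonical space with shifts $\theta_h$. The coefficient $B$ takes values in the space $L_2$ of Hilbert–Schmidt operators $\ell^2\to H$. Write $X^{s,x}$ for the solution started from $x$ at time $s$, and $\mathbb B_r$ for the closed ball of radius $r$ about $0$.

We say that (1.1) *generates a flow* if there are maps $\varphi_{s,t}(\omega):H\to H$, $s\le t$, measurable in $\omega$, with the following properties. For each $(s,x)$ we have $\varphi_{s,\cdot}x=X^{s,x}$ a.s. For all $\omega$ in a shift-invariant set of full measure, $(s,t,x)\mapsto\varphi_{s,t}(\omega)x$ is continuous and
$$\varphi_{s,s}=\mathrm{id},\qquad \varphi_{r,t}\circ\varphi_{s,r}=\varphi_{s,t},\qquad \varphi_{s+h,t+h}(\omega)=\varphi_{s,t}(\theta_h\omega).$$
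Then $\varphi_{0,t}$ is a continuous random dynamical system. This is the prerequisite for the theory of random attractors.

### Previous results

In finite dimensions, Lipschitz coefficients give a flow by Kolmogorov's continuity theorem. That argument fails in infinite dimensions, and the generation problem for SPDEs has long been open; see [5, §9.1.2] and [14]. Two kinds of positive result are known.

* **Additive or linear noise.** The equation is reduced to one with random coefficients [4, 11, 12, 17]. Gess [10] obtained flows and attractors for singular monotone drifts in this way.
* **Smooth nonlinear noise.** The equation is solved pathwise, by rough paths [8, 13, 18] or regularity structures. Recent results are those of Esquivel and Weber [7], for pointwise coefficients in $C^5_b$, and of Blessing Neamţu and Ghani Varzaneh [2], for coefficients in $C^3_b$.

The known counterexamples in Hilbert space have little or no parabolic smoothing. Skorokhod's example has $A=0$. Its diagonal extensions [12] with Lipschitz noise need $\lambda_k=O(\sqrt{\log k})$ along a subsequence. To my knowledge, the question for general Lipschitz $B$ was undecided for the heat equation in every dimension.

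### New results

**Theorem 1 (the threshold).** *Let $A_0$ be self-adjoint, with an orthonormal eigenbasis $(e_k)$ and eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Consider*
$$dX=(-A_0X+F(X))\,dt+B(X)\,dW .$$

**(a)** *Suppose $\lambda_k\ge ck(\log k)^\gamma$ with $c>0$ and $\gamma>2$. Then the equation generates a flow for all Lipschitz $F:H\to H$ and $B:H\to L_2$.*

**(b)** *Suppose $\lambda_k\le\mu k(\log k)^2$ for all large $k$. Then there are a bounded $b:H\to\mathbb R$ with $\operatorname{Lip}(b)\le 60\sqrt\mu$, and a set $\mathcal K$ compact in every $D(A_0^n)$, with the following property. For the equation $dX=-A_0X\,dt+b(X)e_1\,d\beta$, with $\beta$ a scalar Brownian motion, and for each $t>0$, every modification of $x\mapsto\langle X_t^{0,x},e_1\rangle$ a.s. fails to be continuous on $\mathcal K$.*

**(c)** *Suppose $\liminf\lambda_k/k=0$ and take $F=0$. Then there is $B\in C_b^\infty(H;L_2)$ such that, for each $t>0$, every modification of $x\mapsto X^{0,x}_t$ is a.s. unbounded on every neighbourhood of $0$.*

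Take $A_0=(-\Delta)^s$, with $\Delta$ the Dirichlet Laplacian on a bounded domain in $\mathbb R^d$. By Weyl's law, **all Lipschitz equations generate flows if and only if $d<2s$**. For the heat equation with $d\ge2$, arbitrarily weak noise can destroy the flow.

Part (a) follows from a theorem in the variational framework. Let $V\subset H\subset V^*$ be a Gelfand triple, with $(V,\|\cdot\|)$ separable and reflexive. Fix $\alpha>1$, $K\ge1$, $c_0>0$, $m_0\ge0$, $\rho\ge0$ and $\gamma>2$.

* **(H1)** $A:V\to V^*$ is hemicontinuous, and
$$2\langle A(u),u\rangle\le K(1+|u|^2)-c_0\|u\|^\alpha,\qquad \|A(u)\|_{V^*}^{\frac{\alpha}{\alpha-1}}\le K(1+\|u\|^\alpha)(1+|u|^{m_0}).$$
* **(H2)** $B:H\to L_2$ is $K$-Lipschitz and $\|B(0)\|_{L_2}\le K$.
* **(H3)** For a continuous norm $\|\cdot\|_0$ on $V$,
$$2\langle A(u)-A(v),u-v\rangle\le K|u-v|^2-\frac{\|u-v\|_0^2}{(1+\|u\|^\alpha+\|v\|^\alpha)^\rho}.$$
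* **(H4)** For $\varepsilon\le1/2$, the set $\{z\in V:\|z\|_0\le1\}$ can be covered by $N(\varepsilon)$ balls of radius $\varepsilon$ in $H$, where
$$\log N(\varepsilon)\le K\varepsilon^{-2/(1+\rho)}|\log\varepsilon|^{-\gamma}.$$

Uniformly parabolic drifts have $\rho=0$. Singular drifts have $\rho>0$.

Under (H1)–(H3), equation (1.1) has a unique variational solution for bounded adapted initial data. It has continuous paths in $H$ and moments of all orders, and Itô's formula holds for squared norms [15, Theorems 5.1.3 and 4.2.5].

**Theorem 2 (flows).** *Assume (H1)–(H4). Assume that $\rho=0$, or that $B$ is constant outside a bounded set. Then (1.1) generates a flow. On bounded sets, $\varphi_{s,t}$ is Hölder continuous of every order $\eta<1$, locally uniformly in $(s,t)$. For $s<t$ it maps bounded sets to precompact sets. If $\rho=0$, then for all $p,T<\infty$ and $r\ge0$,*
$$\Big\|\sup_{0\le s\le t\le T}\ \sup_{|x|\le r}|\varphi_{s,t}x|\Big\|_{L^p(\Omega)}\le C_{p,T}(1+r). \tag{1.2}$$

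A *random attractor* is a compact random set with $\varphi_{0,t}(\omega)\mathcal A(\omega)=\mathcal A(\theta_t\omega)$ that attracts every bounded set in the pullback sense, a.s.

**Theorem 3 (attractors).** *Assume (H1)–(H4).*

**(a)** *Let $\rho=0$. Suppose there is $\lambda>0$ such that for every $p<\infty$,*
$$\sup_{u\in V}\big(2\langle A(u),u\rangle+p\|B(u)\|_{L_2}^2+\lambda|u|^2\big)<\infty. \tag{D}$$
*Then the flow has a random attractor. Its upper box-counting dimension is a.s. bounded by a deterministic constant.*

**(b)** *Let $1<\alpha<2$, $m_0=0$ and $2\langle A(u),u\rangle\le K-c_0\|u\|^\alpha$. Suppose $B$ equals a constant $B_\infty$ outside a bounded set, and $B_\infty W$ is a $V$-valued Wiener process. Then the flow has a random attractor.*

The results do not cover space-time white noise. The coefficients in the counterexamples are nonlocal, so pointwise Lipschitz noise for the heat equation in $d\ge2$ is not decided here.

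### Method

Over a time $\delta$, the distance between two solutions grows by a factor $e^g$ with probability at most about $e^{-cg^2/\delta}$. Suppose the solutions of age $\delta$ have metric entropy $w$ at scale $e^{-L}$. Chaining then loses $g\approx\sqrt{\delta w}$. We prove $w\lesssim L^2\delta^{-1}\log^{-\gamma}(L/\delta)$, so these losses are summable over dyadic $\delta$ precisely when $\gamma>2$.

The entropy bound has to be proved before a flow is available. We encode each solution by a short list of kicks that steer an auxiliary solution towards it. We then prove the entropy and continuity bounds together, by induction on the time scale.

The steering is inspired by determining modes [9] and quantized feedback control [3]. Chaining goes back to Kolmogorov and Dudley [6]; see [19] for its use on finite-dimensional flows.

## 2. Examples, and Theorem 1(a)

**Semilinear equations.** Take $V=D(A_0^{1/2})$, $\|z\|_0=\|z\|=|A_0^{1/2}z|$, $\alpha=2$ and $\rho=0$. Only (H4) needs checking. The unit ball of $V$ lies in the ellipsoid with semi-axes $a_k=Ck^{-1/2}\log^{-\gamma/2}(k+1)$.

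Let $n$ be the number of $a_k\ge\varepsilon$, so that $n\le C\varepsilon^{-2}|\log\varepsilon|^{-\gamma}$. Comparing volumes in the first $n$ coordinates gives
$$\log N(2\varepsilon)\le\sum_{k\le n}\log(3a_k/\varepsilon)\le\sum_{k\le n}\log(3a_k/a_{n+1})\le Cn .$$
Thus Theorem 1(a) follows from Theorem 2.

**Allen–Cahn and Swift–Hohenberg.** In $H=L^2$, take $A(u)=u_{xx}+au-u^3$ with $V=H^1_0(0,1)$, or $A(u)=-(1+\Delta)^2u+au-u^3$ with $V=H^2(\mathbb T^d)$, $d\le3$. Since $V\subset L^\infty$, we have $\|u^3\|_{V^*}\le C|u|^2\|u\|$. The cubic term is monotone, and the eigenvalues grow like $k^2$ and $k^{4/d}$ respectively. The bound $\int u^4\ge c|u|^4$ gives (D). So for *every* Lipschitz $B$ there are a flow and a finite-dimensional random attractor.

**Singular equations.** Let $1<\alpha<2$ and $\phi(r)=|r|^{\alpha-2}r$. On $(0,1)$ consider:

* the $p$-Laplace drift $\phi(u_x)_x$, with $V=W_0^{1,\alpha}$ and $H=L^2$;
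* the fast diffusion drift $\phi(u)_{xx}$, with $V=L^\alpha$ and $H=H^{-1}$.

Condition (H1) is standard. As in [16], Hölder's inequality gives
$$\int(\phi(f)-\phi(g))(f-g)\ge(\alpha-1)\int\frac{|f-g|^2}{(|f|+|g|)^{2-\alpha}}\ge\frac{(\alpha-1)\|f-g\|_{L^\alpha}^2}{(\|f\|_{L^\alpha}+\|g\|_{L^\alpha})^{2-\alpha}} .$$
So (H3) holds with $\|\cdot\|_0=c\|\cdot\|$ and $\rho=(2-\alpha)/\alpha$.

The unit ball of $W^{1,\alpha}(0,1)$ has $\varepsilon$-entropy $O(1/\varepsilon)$ in $L^2$ [1]. Taking primitives, the same holds for $L^\alpha$ in $H^{-1}$. Since $2/(1+\rho)=\alpha>1$, (H4) holds for every $\alpha\in(1,2)$.

## 3. Truncation and the two-point estimate

Fix $R\ge1$ and let $\pi_r$ be the metric projection onto $\mathbb B_r$. Put
$$A_R(u)=A(u)-2K(u-\pi_Ru),\qquad B_R(u)=\min\{1,(2-|u|/R)^+\}\,B(u).$$
The map $u-\pi_Ru$ is monotone and Lipschitz, and vanishes at $0$. So $A_R$ satisfies (H1) and (H3), with only the growth constants changed. The map $B_R$ is $4K$-Lipschitz.

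For $|u|\ge2R$ we have $B_R(u)=0$ and $\langle A_R(u),u\rangle\le0$. Itô's formula for $((|X|^2-4R^2)^+)^3$ shows that $\mathbb B:=\mathbb B_{2R}$ is invariant for the truncated equation. Truncated and original solutions agree until they leave $\mathbb B_R$.

In Sections 3–5, "solution" means a $\mathbb B$-valued solution of the truncated equation. We use the distance $d(u,v)=|u-v|/(4R)\le1$. **When $\rho=0$, all constants in these sections except $C_R$ are independent of $R$.**

Let $X,Y$ be solutions and $Z=X-Y$. If $Z$ reaches $0$ it stays there, by uniqueness. Before that time, Itô's formula and (H3) give
$$d\log|Z|\le(C_0-\mathcal D)\,ds+dM,\qquad \mathcal D=\frac{\|Z\|_0^2}{2|Z|^2(1+\|X\|^\alpha+\|Y\|^\alpha)^\rho}, \tag{3.1}$$
where $C_0=9K^2$ and
$$dM=\mathbf 1_{Z\neq0}\,|Z|^{-2}\langle Z,(B_R(X)-B_R(Y))\,dW\rangle,\qquad d\langle M\rangle\le16K^2ds .$$
The exponential martingale inequality yields, for $a>0$,
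$$\mathbb P\Big(\sup_{[t,t+\delta]}|Z|>e^{C_0\delta+a}|Z_t|\ \Big|\ \mathcal F_t\Big)\le e^{-ca^2/\delta}. \tag{3.2}$$

## 4. The coding lemma

Define
$$w(\delta,L)=\frac{L^2}{\delta}\,\log^{-\gamma}\frac L\delta .$$

**Lemma 4.** *There are $\Lambda_0,C_1,c>0$ with the following property. Let $\delta>0$ and $L\in\mathbb N$ satisfy $L/\delta\ge\Lambda_0$. Let $X^1,\dots,X^n$ be solutions on $[t,t+\delta]$ with $\mathcal F_t$-measurable initial values. Outside an event of probability at most $ne^{-cL^2/\delta}$, the points $X^i_{t+\delta}$ can be covered by at most $e^{C_1w(\delta,L)}$ sets of $d$-diameter at most $e^{-L}$.*

*Proof.* Put $\Lambda=L/\delta$. Take $\Lambda_0\ge C_0\ge9$, so that $C_0\delta\le L$. Let $\varepsilon=c_1\Lambda^{-(1+\rho)/2}$, with $c_1\le1$ chosen below, and set
$$G=\{z\in V:\ 0<|z|\le4R,\ \ \varepsilon\|z\|_0\le|z|\}.$$
By (H4), the set $\{\|z\|_0\le1/\varepsilon\}$ has a $\frac18$-net $Q\subset H$ with $\log|Q|\le C\Lambda\log^{-\gamma}\Lambda$.

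For $z\in G$ let $\nu(z)=\lfloor\log(4R/|z|)\rfloor$ and $r=4Re^{-\nu(z)}$. Then $|z|\le r\le e|z|$ and $\|z/r\|_0\le1/\varepsilon$. Let $q(z)$ be the first element of $Q$ within $\frac18$ of $z/r$. Since $e^2<8$,
$$|z-4Re^{-\nu(z)}q(z)|\le|z|/e. \tag{4.1}$$

*The tracker.* Enlarge the probability space by an independent Poisson clock of rate $16\Lambda^2$. This is harmless, since the conclusion does not involve the clock. Fix one solution $X=X^i$. We define a process $Y$ with $Y_t=0$ and write $Z=X-Y$.

Between rings of the clock, $Y$ solves the truncated equation with the same noise $W$. Suppose the clock rings at $\tau$, that $Z_{\tau-}\in G$, and that $|Z|>Re^{-3L}$ on $[t,\tau)$. Then $Y$ receives a *kick*:
$$Y_\tau=\pi_{2R}\big(Y_{\tau-}+4Re^{-\nu}q\big),\qquad \nu=\nu(Z_{\tau-}),\quad q=q(Z_{\tau-}).$$
Other rings are ignored. The projection is 1-Lipschitz and fixes $X_\tau$. So by (4.1), each kick lowers $\log|Z|$ by at least $1$.

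Let $\sigma$ be the first time that $|Z|\le Re^{-3L}$, capped at $t+\delta$. Let $k$ be the number of kicks and $\tau_1<\dots<\tau_k$ their times; put $\tau_l=\sigma$ for $l>k$. The *code* of $X$ records which rings were kicks, together with the pair $(\nu,q)$ at each kick.

*The good event.* Let $M$ be as in (3.1). Each of the following fails with probability at most $Ce^{-cL\Lambda}$.

1. The oscillation of $M$ on $[t,t+\delta]$ is at most $L$.
2. $\sum_{1\le l<6L}(M_{\tau_{l+1}}-M_{\tau_l})^+\le L$.
3. The stochastic integrals over $[t,t+\delta]$ in Itô's formula for $|X|^2$ and $|Y|^2$ are at most $R^2L$.
4. $8\Lambda^2\int_t^\sigma\mathbf 1_G(Z_s)\,ds\le k+L\Lambda$.
5. The clock rings at most $32L\Lambda$ times.

Items 1 and 3 follow from the exponential martingale inequality; the brackets in item 3 are at most $CR^4\delta$. For item 2, apply that inequality to the sum of the increments over each fixed set of indices. There are at most $2^{6L}$ such sets, and this factor is absorbed when $\Lambda_0$ is large.

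For item 4, the kicks have intensity $16\Lambda^2\mathbf 1_G(Z_{s-})\mathbf 1_{s\le\sigma}$. Hence
$$\mathbb E\exp\Big((1-e^{-1})16\Lambda^2\int_t^\sigma\mathbf 1_G(Z_s)\,ds-k\Big)\le1,$$
and Markov's inequality applies. Item 5 is a tail bound for a Poisson variable of mean $16L\Lambda$.

Assume items 1–5 from now on.

*The tracker succeeds.* For $s<\sigma$, inequality (3.1) and item 1 give
$$\#\{\text{kicks up to }s\}+\int_t^s\mathcal D\le\log\frac{2R}{Re^{-3L}}+2L=5L+\log2. \tag{4.2}$$
Thus $k\le6L$. By item 4, $Z$ spends time at most $\delta/4$ in $G$ before $\sigma$.

A kick raises $|Y|^2$ by at most $4R^2$. Coercivity, item 3 and $\delta\le L$ therefore give
$$\int_t^{t+\delta}(1+\|X\|^\alpha+\|Y\|^\alpha)\,ds\le C_RL,$$
where $C_R\ge1$ does not depend on $c_1$. The integrand exceeds $4C_R\Lambda$ on a set of measure at most $\delta/4$.

Choose $c_1=\frac15(4C_R)^{-\rho/2}$. Suppose $\sigma=t+\delta$. Then on a set of times of measure at least $\delta/2$,
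$$\mathcal D\ge\frac{\varepsilon^{-2}}{2(4C_R\Lambda)^\rho}=\frac{25}{2}\Lambda .$$
This gives $\int\mathcal D\ge\frac{25}4L$, contradicting (4.2).

Hence $|Z_\sigma|\le Re^{-3L}$. There are no later kicks, so (3.1) and item 1 give
$$|X_{t+\delta}-Y_{t+\delta}|\le Re^{-L}. \tag{4.3}$$

*Counting codes.* There are at most $(C\Lambda)^{6L}$ ways to choose at most $6L$ of $32L\Lambda$ rings. There are at most $|Q|^{6L}$ choices of directions.

The levels $\nu_l$ lie in $[0,5L]$. Since a kick lowers $\log|Z|$ by at least 1,
$$\nu_l-\nu_{l+1}\le1+\log|Z_{\tau_{l+1}-}|-\log|Z_{\tau_l-}|\le C_0(\tau_{l+1}-\tau_l)+M_{\tau_{l+1}}-M_{\tau_l}.$$
By item 2, the downward steps of $(0,\nu_1,\dots,\nu_k)$ sum to at most $2L$. Its total variation is therefore at most $9L$. For each $k$ there are at most $2^k\binom{9L+k}{k}\le2^{21L}$ such sequences.

So the logarithm of the number of possible codes is at most
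$$CL\,(\log\Lambda+\Lambda\log^{-\gamma}\Lambda)\le C_1w(\delta,L).$$

Finally, run the construction for all the $X^i$ with the same clock. Two trackers with the same code coincide a.s., by pathwise uniqueness from one ring to the next. Group the solutions by code and apply (4.3). A union bound over $i$, with $\Lambda_0$ large, finishes the proof. ∎

## 5. Entropy and continuity for all solutions at once

**Proposition 5.** *There are an integer $\Lambda_1\ge6$ and constants $C,C_2$, independent of $T$, with the following property. Let $T>0$, and let $(X^i)_{i\in I}$ be countably many solutions started at deterministic points $(s_i,x_i)\in[0,T]\times\mathbb B$. There is a random positive integer $L_0$ with*
$$\mathbb P(L_0>l)\le C\exp(-l^{3/2}T^{-1/2})\qquad\text{for integers }l\ge\Lambda_1\max(T,1), \tag{5.1}$$
*such that a.s.:*

**(i)** *For $0<\eta<1$ and $\max(s_i,s_{i'})\le s\le t\le T$,*
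$$d(X_t^i,X_t^{i'})\le C_{\eta,T}\,e^{L_0}\,d(X_s^i,X_s^{i'})^\eta .$$

**(ii)** *For integers $L\ge L_0$, every $e^{-L}$-separated subset of $\{X_T^i:s_i=0\}$ has at most $e^{C_2w(T,L)}$ points.*

Here "$e^{-L}$-separated" means that all mutual $d$-distances exceed $e^{-L}$.

*Proof.* We may assume $I$ is finite. For the general case, exhaust $I$ by finite sets, take the lower limit of the corresponding $L_0$, and use Fatou's lemma.

Put $\delta_j=2^{-j}T$ and $C_2=8C_1$. For $j\ge0$ and integers $L\ge\Lambda_1\max(T,1)$, set
$$w_j(L)=w(\delta_j,L),\qquad n_j(L)=\lfloor e^{C_2w_j(L)}\rfloor,\qquad g_j(L)=C_3L\log^{-\gamma/2}(L/\delta_j).$$
Note that $g_j(L)^2/\delta_j=C_3^2w_j(L)$. We choose $C_3$ large, and then $\Lambda_1$ large. In particular we arrange that
$$2C_0\delta_j\le g_j(L)\le L/4,\qquad w_j(L)\ge2^{j/2}L^{3/2}T^{-1/2}.$$

*Step 1: adapted nets.* For $t\in\delta_j\mathbb Z\cap[0,T]$, let $I(j,t)=\{i:s_i\le t-\delta_j\}$. Go through this set in a fixed order. Keep $i$ if $X_t^i$ is more than $e^{-L}$ away from all points already kept, and stop once $n_j(L)$ indices have been kept. Call the result $\mathcal N(j,t,L)$.

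This set is $\mathcal F_t$-measurable and its size has a deterministic bound. We do not yet know that it is a net.

For $t<T$ consider two events.

* **(A)** For all $i,i'\in\mathcal N(j,t,L)\cup\mathcal N(j,t,L+1)$,
$$\sup_{[t,t+\delta_j]}d(X^i,X^{i'})\le e^{g_j(L)}d(X^i_t,X^{i'}_t).$$
* **(B)** The points $X^i_{t+\delta_j}$, $i\in\mathcal N(j,t,4L)$, can be covered by at most $e^{C_1w_j(2L)}$ sets of diameter at most $e^{-2L}$.

By (3.2), event (A) fails with probability at most $4\exp\big((8C_2-cC_3^2/4)w_j(L)\big)$. By Lemma 4, event (B) fails with probability at most $\exp\big(16C_2w_j(L)-4cL^2/\delta_j\big)$. For our choice of $C_3$ and $\Lambda_1$, both bounds are at most $e^{-w_j(L)}$.

Let $L_0\ge\Lambda_1\max(T,1)$ be the least integer such that (A) and (B) hold for all $j$, all $t$ and all $L\ge L_0$. Then
$$\mathbb P(L_0>l)\le\sum_{j\ge0}2^{j+1}\sum_{L\ge l}\exp(-2^{j/2}L^{3/2}T^{-1/2}),$$
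which gives (5.1). The rest of the proof is pathwise.

*Step 2: the entropy bound.* Let $P_j$ be the following statement: for all $t\in\delta_j\mathbb Z\cap[0,T]$ and $L\ge L_0$, every $e^{-L}$-separated subset of $\{X^i_t:i\in I(j,t)\}$ has at most $n_j(L)$ points. Since $I$ is finite, $P_j$ holds for all large $j$.

Assume $P_j$. Then each $i\in I(j,t)$ has an index $i_L\in\mathcal N(j,t,L)$ with $d(X^i_t,X^{i_L}_t)\le e^{-L}$. For large $L$ these two points are equal, so the two solutions agree after time $t$. Chaining with (A) gives, for $t<T$,
$$\sup_{[t,t+\delta_j]}d(X^i,X^{i_L})\le\sum_{l\ge L}2e^{-l}e^{l/4}\le4e^{-3L/4}\le e^{-L/2}. \tag{5.2}$$

We now show that $P_{j+1}$ implies $P_j$. Take $t\in\delta_j\mathbb Z\cap(0,T]$ and put $t'=t-\delta_{j+1}$. Then $I(j,t)\subset I(j+1,t')$.

Apply (5.2) at $(j+1,t',4L)$. Each $X^i_t$ with $i\in I(j,t)$ is within $e^{-2L}$ of some $X_t^{i'}$ with $i'\in\mathcal N(j+1,t',4L)$. By (B), the points $X_t^i$ are covered by at most
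$$e^{C_1w_{j+1}(2L)}\le e^{C_2w_j(L)}$$
sets of diameter at most $3e^{-2L}\le e^{-L}$. This proves $P_j$.

So $P_j$ holds for every $j$, and $P_0$ gives (ii).

*Step 3: continuity.* For $i,i'\in I(j,t)$ and $L\ge L_0$, (A) and (5.2) give
$$\sup_{[t,t+\delta_j]}d(X^i,X^{i'})\le e^{g_j(L)}\big(d(X^i_t,X^{i'}_t)+4e^{-L/2}\big). \tag{5.3}$$

Fix $s\in[\max(s_i,s_{i'}),T)$. Let $t_j$ be the least multiple of $\delta_j$ that is at least $s+\delta_j$. Then $t_j\downarrow s$ and $t_0\ge T$. For $j\ge1$, the interval $[t_j,t_{j-1}]$ consists of at most two grid intervals $[t,t+\delta_j]$. For each of these that lies in $[0,T]$, we have $i,i'\in I(j,t)$.

On those intervals apply (5.3) with $L+\lceil4\log j\rceil$ in place of $L$. Put $d_0=d(X_s^i,X_s^{i'})$. Iterating, and using continuity of the paths at $s$, we get
$$\sup_{[s,T]}d(X^i,X^{i'})\le e^{\Gamma(L)}\big(d_0+14e^{-L/2}\big),$$
where
$$\Gamma(L)=2\sum_{j\ge1}g_j(L+\lceil4\log j\rceil)\le C\sum_{j\ge1}\frac{L+\log j}{(j+\log(L/T))^{\gamma/2}} .$$

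Since $\gamma>2$, we have $\Gamma(L)=o(L)$. In particular $\Gamma(L)\le C_{\eta,T}+\frac{1-\eta}2L$. If $d_0=0$, let $L\to\infty$. Otherwise take $L=\max(L_0,\lceil2\log(1/d_0)\rceil)$. This gives (i). ∎

## 6. Proof of Theorem 2

Let $D\subset V$ be countable and dense in $H$, with $0\in D$.

*Step 1: the truncated flow.* Fix $T$. Apply Proposition 5 to the truncated solutions with $s\in\mathbb Q\cap[0,T]$ and $x\in D\cap\mathbb B$. Extend them by $X_t^{s,x}=x$ for $t\le s$.

Fix $x\in D\cap\mathbb B$. By (H1) and Young's inequality, $\langle A_R(u),u-x\rangle$ is bounded above on $V\cap\mathbb B$. Itô's formula and the Burkholder–Davis–Gundy inequality give
$$\mathbb E\sup_{s\le t\le s+2h}|X^{s,x}_t-x|^8\le C_{x,R}\,h^2\qquad(h\le1).$$
By Borel–Cantelli along $h=2^{-n}$, a.s.
$$\epsilon_n:=\max_{s_0\in h\mathbb Z\cap[0,T]}\ \sup_{s_0\le t\le s_0+2h}d(X^{s_0,x}_t,x)\to0 .$$

For rational $s$, compare $X^{s,x}$ with $X^{s_0,x}$, where $s_0$ is the grid point with $s_0\le s<s_0+h$. By (i),
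$$d(X^{s,x}_t,x)\le\epsilon_n+Ce^{L_0}\epsilon_n^{1/2}\qquad\text{for } t\le\min(s+h,T).$$
A second use of (i) shows that $s\mapsto X^{s,x}\in C([0,T];H)$ is uniformly continuous on the rationals. Also by (i), $x\mapsto X^{s,x}$ is Hölder continuous, uniformly in $s$. So the family has a jointly continuous extension $\varphi^R_{s,t}x$ to all real $s$ and all $x\in\mathbb B$.

Estimate (i) passes to this extension, by approximating starting times from below. Apply it at time $r$ to $\varphi^R_{s,\cdot}x$ and $\varphi^R_{r,\cdot}(\varphi^R_{s,r}x)$. This gives the flow identity for all $s\le r\le t$ and all $x$ simultaneously.

For any fixed $(s,x)$, add $X^{s,x}$ to the countable family. Apply (i) with rational $s'\downarrow s$ and $D\ni x'\to x$. This shows that $\varphi^R_{s,\cdot}x=X^{s,x}$ a.s.

By (ii) and stationarity, a.s. $\varphi^R_{s,t}\mathbb B$ is precompact for all rational $s<t$. The flow identity and continuity extend this to all $s<t$.

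*Step 2: no explosion.* For the original equation, let
$$S^*(r)=\sup\{|X_t^{s,x}|:\ s\in\mathbb Q,\ 0\le s\le t\le T,\ x\in D\cap\mathbb B_r\}.$$
We show that $S^*(r)<\infty$ a.s.

Suppose $\rho=0$ and $R>r+1$. Put $O^*=\sup_{t\le T}|\varphi^R_{0,t}0|$ and $\Xi=1+C_{1/2,T}e^{L_0}$. All moments of $O^*$ are bounded uniformly in $R$, by coercivity and the linear growth of $B$. The same holds for $\Xi$, by (5.1).

By (i), for $|x|\le r$,
$$|\varphi^R_{s,t}x|\le O^*+2\,\Xi\sqrt{R(r+O^*)} .$$
If $S^*(r)>R$, some truncated solution reaches norm $R$. This forces $R\le16\,\Xi^2(r+O^*)$. Hence, for every $p$,
$$\mathbb P(S^*(r)>R)\le C_{p,T}(1+r)^pR^{-p}. \tag{6.1}$$

Now suppose instead that $B=B_\infty$ outside $\mathbb B_{R_0}$. Let $O$ solve $dO=A(O)\,dt+B_\infty dW$. The martingale in Itô's formula for $|X-O|^2$ is constant on intervals where $|X|>R_0$, because its bracket is constant there. So, a.s.,
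$$|X_t-O_t|\le e^{K(t-\tau)/2}|X_\tau-O_\tau|\qquad\text{whenever }|X|>R_0\text{ on }(\tau,t]. \tag{6.2}$$
Taking $O_0=0$ gives
$$S^*(r)\le\sup_{[0,T]}|O|+e^{KT/2}\Big(r+R_0+\sup_{[0,T]}|O|\Big)<\infty .$$

In both cases, define $\varphi=\varphi^R$ on $\mathbb B_r$, for any integer $R>S^*(r+1)$. The definitions agree for rational $s$ and $x\in D$, so they are consistent. The properties from Step 1 pass to $\varphi$, and (6.1) gives (1.2). Using the intervals $[-T,T]$ with $T\in\mathbb N$ gives a flow on the whole time axis, on a Borel set $\Omega_1$ of full measure.

*Step 3: shifts.* Regard $\varphi$ as a Borel random element $\Phi$ of the Polish space $C(\{s\le t\};H)^D$. Time translations $\mathsf T_h$ act continuously on this space. For each $h$, uniqueness gives $\mathsf T_{-h}\Phi(\theta_h\omega)=\Phi(\omega)$ a.s.

Let $\Omega_0$ consist of those $\omega$ for which $\theta_h\omega\in\Omega_1$ for Lebesgue-a.e. $h$, and $h\mapsto\mathsf T_{-h}\Phi(\theta_h\omega)$ is a.e. constant. This set is shift-invariant. By Fubini's theorem it is measurable and has full measure.

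The constant value $\tilde\Phi(\omega)$ is measurable and equals $\Phi(\omega)$ a.s. On $\Omega_0$ it satisfies $\tilde\Phi(\theta_h\omega)=\mathsf T_h\tilde\Phi(\omega)$ for all $h$. It is a translate of $\Phi(\omega')$ for some $\omega'\in\Omega_1$, so it has all the pathwise properties above. ∎

## 7. Proof of Theorem 3

Put
$$\ell=\sup_{r\in\mathbb N}\ \limsup_{s\to-\infty}\ \sup_{|x|\le r}|\varphi_{s,0}x| .$$
Suppose $\ell<\infty$ a.s. Then the closure of $\varphi_{-1,0}\mathbb B_{\ell(\theta_{-1}\omega)+1}$ is compact and absorbs every bounded set.

A continuous random dynamical system with such a compact absorbing set has a random attractor, namely the closure of the union of the pullback limit sets of bounded sets [4, Theorem 3.11]. In particular $\mathcal A\subset\mathbb B_\ell$. So for existence it suffices to prove $\ell<\infty$.

**Part (b).** Let $\psi$ be the flow with additive noise $B_\infty$. Under the stated assumptions, the bounded absorption proposition of [10] gives a bounded random set that pullback absorbs all bounded sets for $\psi$. So the corresponding quantity $\ell_\psi$ is finite.

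Take rational $s<0$ and $x\in D$. Let $\tau$ be the last time in $[s,0]$ with $|\varphi_{s,\tau}x|\le R_0$, or $\tau=s$ if there is none. Apply (6.2) to $O=\psi_{s',\cdot}x'$, with rational $s'\uparrow\tau$ and $D\ni x'\to\varphi_{s,\tau}x$. This gives $\varphi_{s,0}x=\psi_{\tau,0}\varphi_{s,\tau}x$. By density,
$$\ell\le\max\Big(\ell_\psi,\ \sup_{\tau\le0,\ |y|\le R_0}|\psi_{\tau,0}y|\Big)<\infty .$$

**Part (a), existence.** By (D) and Itô's formula, for $p\ge2$,
$$\mathbb E\big(|X_t|^p\mid\mathcal F_s\big)^{1/p}\le e^{-\lambda(t-s)/4}|X_s|+C_p. \tag{7.1}$$
We make this uniform over a ball. Let $S_T(r)=\sup_{|x|\le r}|\varphi_{0,T}x|$. Fix $T>1$ and $\epsilon>0$, and let $r\ge1$.

By (1.2), there is $M_0$ independent of $r$ such that, with probability at least $1-\epsilon$, all trajectories from $\mathbb B_r$ have norm below $R=M_0r$ on $[0,T]$.

Apply Proposition 5(ii) on $[0,1]$ and Proposition 5(i) on $[0,T]$. Their constants do not depend on $R$. So there are $L$ and $n$, independent of $r$, with the following property. Let $y_1,\dots,y_n$ be the first $n$ points of a greedy $e^{-L}$-separated subset of $\varphi_{0,1}(D\cap\mathbb B_r)$, repeating a point if there are fewer. These points are $\mathcal F_1$-measurable, and with probability at least $1-2\epsilon$,
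$$S_T(r)\le\epsilon r+\max_{k\le n}|\varphi_{1,T}y_k| .$$

Use (7.1) with $p=\max(2,\log n)$, so that $n^{1/p}\le e$. On the exceptional event use (1.2) and Cauchy–Schwarz. We obtain
$$\mathbb ES_T(r)\le\epsilon r+e\big(e^{-\lambda(T-1)/4}\,\mathbb ES_1(r)+C_p\big)+\sqrt{2\epsilon}\,C_{2,T}(1+r).$$
Recall that $\mathbb ES_1(r)\le C_{1,1}(1+r)$. Choosing first $T$ large and then $\epsilon$ small gives
$$\mathbb ES_T(r)\le r/2+C\qquad\text{for all }r\ge0. \tag{7.2}$$

Let $U_n(r)=\sup\{|\varphi_{s,0}x|:-nT\le s\le0,\ |x|\le r\}$. The flow has stationary independent increments, so (7.2) gives
$$\mathbb EU_{n+1}\le\mathbb EU_1+\tfrac12\mathbb EU_n+C .$$
Hence $\mathbb EU_\infty(r)<\infty$. Iterating (7.2) once more,
$$\mathbb E\sup_{s\le-nT,\ |x|\le r}|\varphi_{s,0}x|\le2^{-n}\,\mathbb EU_\infty(r)+2C .$$
Let $n\to\infty$ and then $r\to\infty$. This gives $\mathbb E\ell\le2C$.

**Part (a), dimension.** Now let $T\in\mathbb N$ be arbitrary. The variable $\ell$ is independent of the future noise. By invariance and (1.2),
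$$\mathbb E\sup\{|x|:x\in\mathcal A(\theta_t\omega),\ -T\le t\le0\}\le CT .$$
Take $R=e^T$. Outside an event of probability $CTe^{-T}$, we have $\mathcal A(\omega)\subset\varphi^R_{-T,0}\mathbb B_R$.

Apply Proposition 5(ii) on $[-T,0]$ with $L=\Lambda_1T$, so that $w(T,L)=CT$. Outside a further event of probability $Ce^{-T}$, the attractor is covered by $e^{CT}$ balls of radius $4e^{-(\Lambda_1-1)T}$. By Borel–Cantelli this holds a.s. for all large $T$. The upper box-counting dimension is therefore at most $C/(\Lambda_1-1)$. ∎

## 8. The counterexamples

### Proof of Theorem 1(b)

The idea is that mode $k$ of the initial datum stores about $\log^2k$ digits, which can still be read at time $1/k$. The coefficient $b$ uses them as bets on the Brownian increments. For every Brownian path, some initial datum wins all its bets.

*The coefficient.* Let $k\ge k_0$, with $k_0\ge3$ large, and put
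$$m_k=\lceil\mu\log^2k\rceil,\qquad J_k=\Big[\frac1{k+1},\frac1k\Big],\qquad \Sigma_k=\{-1,0,1\}^{m_k}.$$
Split $J_k$ into $m_k$ intervals of length $h_k=1/(k(k+1)m_k)$. Let $\phi_{k,l}$ be the tent function of height 1 on the $l$-th interval.

Choose a bijection
$$a_k:\Sigma_k\to(3e)^{-m_k}\{0,1,\dots,3^{m_k}-1\}$$
with $a_k(0)=0$. Note that $0\le a_k\le e^{-m_k}$. Let $f_{k,l}:\mathbb R\to[-1,1]$ interpolate the values $f_{k,l}(a_k(\xi))=\xi_l$ linearly, and extend it constantly beyond the extreme nodes. Its Lipschitz constant is at most $2(3e)^{m_k}$.

For $v>0$ put $\tau(v)=-\lambda_2^{-1}\log v$ and
$$G_k(v,y)=\sum_l\phi_{k,l}(\tau(v))\,f_{k,l}\big(e^{\lambda_k\tau(v)}y\big).$$
Put $G_k=0$ for $v\le0$. Then $|G_k|\le1$, and for each $v$ at most one $G_k(v,\cdot)$ is nonzero.

On the support of $G_k$ we have $\lambda_k\tau\le m_k$, and $f'_{k,l}$ vanishes outside $[0,1]$. Hence, for $k_0$ large,
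$$\operatorname{Lip}(G_k)\le C\big(h_k^{-1}+\lambda_k(3e)^{m_k}+(3e^2)^{m_k}\big)\le e^{4m_k},\qquad\sum_{k\ge k_0}e^{-m_k}\le1 .$$

Write $u_k=\langle u,e_k\rangle$, let $\kappa=30\sqrt\mu$, and define
$$b(u)=\kappa\sum_{k\ge k_0}\min(u_1^+,e^{-5m_k})\,G_k(u_2,u_k).$$
Then $|b|\le\kappa$ and $\operatorname{Lip}(b)\le\kappa(1+\sum e^{-m_k})\le2\kappa$.

*The initial data.* Let $\mathcal K$ consist of the points
$$x(\zeta,\xi)=\zeta e_1+e_2+\sum_{k\ge k_0}a_k(\xi_k)e_k,\qquad\zeta\in[0,1],\quad\xi\in\prod_k\Sigma_k .$$
It is compact in every $D(A_0^n)$, because $\sum_k\lambda_k^{2n}e^{-2m_k}<\infty$.

Consider the countably many data with $\zeta$ rational and $\xi$ finitely supported. Any modification agrees a.s. with the solution at all of them simultaneously.

For these data, all coordinates except the first decay deterministically. Put $g^\xi=\sum_{k,l}\xi_{k,l}\phi_{k,l}$. The first coordinate solves
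$$dz=-\lambda_1z\,dt+\kappa\min(z^+,e^{-5m_k})\,g^\xi(t)\,d\beta\qquad\text{on }J_k,$$
with no noise outside these intervals. If $\zeta=0$ then $z\equiv0$. In general, by local uniqueness,
$$z_t=\zeta\exp\Big(\kappa\int_0^tg^\xi d\beta-\frac{\kappa^2}2\int_0^t(g^\xi)^2ds-\lambda_1t\Big) \tag{8.1}$$
a.s. on the event that the right side stays at most $e^{-5m_k}$ on each $J_k$ with $\xi_k\ne0$.

*The winning bets.* The variables $N_{k,l}=\int\phi_{k,l}\,d\beta$ are independent centred Gaussians of variance $h_k/3$. Let $\xi^*_{k,l}=\operatorname{sign}N_{k,l}$.

The sum $\sum_l|N_{k,l}|$ has mean asymptotic to $\sqrt{2\mu/(3\pi)}\,(\log k)/k$ and variance at most $k^{-2}$. The centred sums therefore form an a.s. convergent series, and a.s.
$$\kappa\sum_{k_0\le i<k}\sum_l|N_{i,l}|\sim\frac{30}{\sqrt{6\pi}}\,m_k,\qquad\text{where }\frac{30}{\sqrt{6\pi}}>6 .$$

For $t>0$ define the finite sum
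$$\Psi(t)=\kappa\sum_{k,l}\xi^*_{k,l}\int_t^\infty\phi_{k,l}\,d\beta .$$
Each complete tent contributes $\kappa|N_{k,l}|$. There is at most one incomplete tent. By integration by parts, it contributes at least $-3\kappa\sup_{[0,1]}|\beta|$. So there is a finite $C(\omega)$ with
$$\Psi(t)\ge5m_k-C(\omega)\qquad\text{for all }k\ge k_0,\ t\in J_k. \tag{8.2}$$

Let $\xi^n$ agree with $\xi^*$ for $k<n$ and vanish for $k\ge n$. Choose a rational $\zeta_n$ with
$$\tfrac12e^{-C(\omega)-\Psi(1/n)}\le\zeta_n\le e^{-C(\omega)-\Psi(1/n)}.$$
By (8.2), $\zeta_n\le e^{-5m_n}\to0$.

For the datum $x(\zeta_n,\xi^n)$ and $t\ge1/n$, the stochastic term in (8.1) equals $\Psi(1/n)-\Psi(t)$. So the right side of (8.1) is at most $e^{-C(\omega)-\Psi(t)}$. By (8.2), this is at most $e^{-5m_k}$ on $J_k$. Thus (8.1) applies, and
$$z_t\ge\tfrac12\exp\big(-C(\omega)-\Psi(t)-(\kappa^2/2+\lambda_1)t\big)\qquad(t\ge1/n).$$

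This lower bound is positive and independent of $n$. For the datum $x(0,\xi^n)$, on the other hand, $z_t=0$. Both sequences of data converge to $x(0,\xi^*)\in\mathcal K$. So no modification is continuous at that point. ∎

### Proof of Theorem 1(c)

Let $r_j=2^{-j}$. Choose $n_j\to\infty$ with $n_j\ge3$ and $\sqrt{n_j/\lambda_{n_j}}\ge je^{1/r_j}$. On the sphere of radius $r_j$ in $\operatorname{span}(e_2,\dots,e_{n_j})$, choose a set $E_j$ of at least $e^{cn_j}$ points with mutual distances at least $r_j/2$.

Let $P$ be the orthogonal projection onto $e_1^\perp$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to 1 on $(-\infty,\frac1{100}]$ and to 0 on $[\frac1{25},\infty)$. For $y\in E_j$ put
$$\chi_y(u)=e^{-1/r_j}\chi\big(|Pu-y|^2/r_j^2\big).$$
These functions have pairwise disjoint supports. Index the coordinates $\beta^y$ of $W$ by $y\in\bigcup_jE_j$, and set
$$B(u)\,dW=e_1\sum_y\chi_y(u)\,d\beta^y .$$
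The $m$-th derivative of the $j$-th group of terms is bounded by $C_me^{-1/r_j}r_j^{-m}$, which is summable in $j$. So $B\in C_b^\infty(H;L_2)$.

Fix $t>0$. Since $PX_s^{0,y}=e^{-sA_0}y$, the variables
$$Z_y=\langle X_t^{0,y},e_1\rangle=\sum_{y'}\int_0^te^{-\lambda_1(t-s)}\chi_{y'}(e^{-sA_0}y)\,d\beta^{y'}_s$$
are jointly Gaussian and centred, with variance at most $t$.

For $y\in E_j$ and $s\le1/(10\lambda_{n_j})$, we have $|e^{-sA_0}y-y|\le r_j/10$. Hence for distinct $y,y'\in E_j$,
$$\mathbb E(Z_y-Z_{y'})^2\ge c_t\,e^{-2/r_j}/\lambda_{n_j}.$$
Sudakov's minoration gives
$$\mathbb E\max_{y\in E_j}Z_y\ge c_t'\,e^{-1/r_j}\sqrt{n_j/\lambda_{n_j}}\ge c_t'\,j .$$
By Gaussian concentration and Borel–Cantelli, $\max_{y\in E_j}Z_y\to\infty$ a.s. Since $E_j\subset\mathbb B_{2^{-j}}$, the claim follows. ∎
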